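# The inverse problem for the Standard Model equations with arbitrary gauge group and representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lassas, Oksanen and Paternain proved that active measurements in a thin timelike tube determine a solution of the classical Standard Model equations in a causal diamond, up to gauge. They assume that the Higgs and fermion representations are hypercharged and that the centre of the Lie algebra acts faithfully on the Higgs space. We remove all three hypotheses. Uniqueness holds for every compact connected gauge group, all representations, all Yukawa couplings and every invariant polynomial Higgs potential. We also show that right-handed neutrinos with an injective Yukawa matrix are determined without any source or detector in their own channel.

## 1. Introduction

We work in Minkowski space with signature $(-,+,+,+)$, points $y=(t,x)$, and $\Box=\partial^\mu\partial_\mu$. Greek indices run over $0,\dots,3$, the indices $j,k$ run over $1,2,3$, and these are summed when repeated. For $0<\varepsilon<1$ put

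$$\mathbb D=\{|t|+|x|\le 1\},\qquad \partial^-\mathbb D=\{y\in\mathbb D:|x|=t+1\},\qquad \Omega_\varepsilon=\{y\in\mathbb D^\circ:|x|<\varepsilon\},$$

and let $p_-=(-1,0)$. The problem is to determine a solution of the field equations in $\mathbb D$ from sources and observations in the tube $\Omega_\varepsilon$.

### 1.1. Known results

Chen, Lassas, Oksanen and Paternain solved this problem for the pure Yang–Mills equations in [2], building on [1]. They added a Higgs field in [3], and spinors with Yukawa couplings in [4]. To our knowledge, [4, Theorem 1] is the best known result for gauge fields coupled to matter. It gives uniqueness up to gauge under three hypotheses on the centre $Z(\mathfrak g)$ of the Lie algebra:

- **(H1)** Some element of $Z(\mathfrak g)$ acts invertibly on the Higgs space.
- **(H2)** Some element of $Z(\mathfrak g)$ acts invertibly on the fermion space.
- **(H3)** No nonzero element of $Z(\mathfrak g)$ annihilates the Higgs space.

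The theorem of [3] was stated under a weaker form of (H1), but it is pointed out in [4] that its proof needs (H1). It is also noted in [4] that right-handed neutrinos violate (H2) and cannot be detected by that theorem. The more recent papers [5, 9] recover nonlinearities and sources on Lorentzian manifolds, but concern a single scalar equation.

### 1.2. The field equations

We use a real formulation that contains the model of [4]. Let $G$ be a compact connected matrix Lie group, with an invariant inner product on $\mathfrak g$. Let $\mathcal W$ and $\mathcal S$ be finite-dimensional real inner product spaces, possibly zero, with orthogonal $G$-actions. We write $g\Phi$, $X\psi$, etc. for the actions of $G$ and $\mathfrak g$.

Invariant vectors are called *neutral*; they form the subspaces $\mathcal W^G$ and $\mathcal S^G$. Vectors orthogonal to these subspaces are called *charged*. Let $N$ be the orthogonal projection onto $\mathcal S^G$. We fix the following data.

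- Equivariant operators $I,\alpha^1,\alpha^2,\alpha^3$ on $\mathcal S$. Here $I$ is skew and $I^2=-1$. The $\alpha^j$ are symmetric, commute with $I$, and satisfy $\alpha^j\alpha^k+\alpha^k\alpha^j=2\delta^{jk}$. We set $\alpha^0=1$.
- An invariant real polynomial $V$ on $\mathcal W$.
- An equivariant affine map $M(\Phi)=M_0+Y(\Phi)$, with $Y$ linear, from $\mathcal W$ to the symmetric operators on $\mathcal S$. The operators $M(\Phi)$ anticommute with $\alpha^1,\alpha^2,\alpha^3$, and they either all commute or all anticommute with $I$.
- A sign $c=\pm1$.

A *field* is a triple $u=(A,\Phi,\psi)$ consisting of a $\mathfrak g$-valued one-form and functions with values in $\mathcal W$ and $\mathcal S$. With $D_\mu=\partial_\mu+A_\mu$ and curvature $F$, the Lagrangian is

$$\mathcal L=-\tfrac c4\langle F_{\mu\nu},F^{\mu\nu}\rangle-\tfrac12\langle D_\mu\Phi,D^\mu\Phi\rangle+\tfrac12\langle\psi,I\alpha^\mu D_\mu\psi\rangle-U(\Phi,\psi),$$

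where $U(\Phi,\psi)=V(\Phi)+\frac12\langle\psi,M(\Phi)\psi\rangle$. Its Euler–Lagrange operator $\mathcal E$ has the components

$$\mathcal E^\nu=cD_\mu F^{\mu\nu}+J^\nu,\qquad \mathcal E_\Phi=D^\mu D_\mu\Phi-\nabla_\Phi U,\qquad \mathcal E_\psi=I\alpha^\mu D_\mu\psi-M(\Phi)\psi,$$

where

$$\langle J^\nu,X\rangle=-\langle D^\nu\Phi,X\Phi\rangle+\tfrac12\langle\psi,I\alpha^\nu X\psi\rangle,\qquad X\in\mathfrak g. \tag{1}$$

A *solution* is a field that is smooth on $\mathbb D$ and satisfies $\mathcal E(u)=0$.

To obtain the model of [4], regard its Higgs space as a real space and take $\mathcal S=(\mathbb C^2\otimes\mathcal V_L)\oplus(\mathbb C^2\otimes\mathcal V_R)$, with $\alpha^j=\operatorname{diag}(\sigma_j,-\sigma_j)$. We normalise the Dirac form, as stipulated in [4], so that the Dirac operator is formally self-adjoint. Then $I$ is multiplication by $\pm\sqrt{-1}$ on each summand. The Yukawa term is an off-diagonal Hermitian operator $Y(\Phi)$ acting trivially on the factors $\mathbb C^2$, and $M_0=0$. The sign $c$ and the two options for $I$ accommodate all conventions for the relative signs of the kinetic terms.

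Let $G^0$ be the group of smooth maps $g:\mathbb D\to G$ with $g(p_-)=1$. It acts by

$$u\cdot g=(g^{-1}dg+g^{-1}Ag,\ g^{-1}\Phi,\ g^{-1}\psi),$$

and we write $\sim$ for the resulting equivalence. Fix $0<\varepsilon_0<1$ and put $\mho=\Omega_{\varepsilon_0}$. As in [4], the data set of a solution $u$ is

$$\mathcal D_u=\{u'|_\mho:\ u'\in C^3(\mathbb D),\ \operatorname{supp}\mathcal E(u')\subset\overline\mho,\ u'\sim u\text{ near }\partial^-\mathbb D\}.$$

### 1.3. New results

**Theorem 1.** *For every model as in §1.2 and any two solutions $u,\tilde u$,*

$$\mathcal D_u=\mathcal D_{\tilde u}\iff u\sim\tilde u\ \text{ in }\mathbb D .$$

*In particular, [4, Theorem 1] holds without (H1), (H2) and (H3).*

The new cases include:

- the Standard Model with right-handed neutrinos or singlet scalars;
- every semisimple group with nonzero matter, for example $SU(3)$ with quarks, or $SU(2)$ and $SU(5)$ with an adjoint Higgs field;
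- the Maxwell–Dirac and Dirac–Klein–Gordon systems.

Taking $\mathcal S=0$ also proves the theorem of [3] in the generality originally stated.

Only arbitrarily small sources are needed. Call a field *temporal* if $A_0=0$. For such a field put

$$\mathcal R(u)=(\mathcal E^1,\mathcal E^2,\mathcal E^3,\mathcal E_\Phi,\mathcal E_\psi).$$

Both $u$ and $\mathcal R(u)$ take values in $\mathcal Z=\mathfrak g^3\oplus\mathcal W\oplus\mathcal S$. Fix $\Omega=\Omega_\varepsilon$. A source $f\in C_c^\infty(\Omega;\mathcal Z)$ is *small* if $\|f\|_{C^2}<\delta$, where $\delta>0$ may be as small as we wish. For a temporal solution $u$, let $u_f=(A_f,\Phi_f,\psi_f)$ be the temporal field on $\mathbb D$ with $\mathcal R(u_f)=f$ and $u_f=u$ near $\partial^-\mathbb D$ (see Lemma 4).

**Theorem 2.** *Let $u,\tilde u$ be temporal solutions.*

*(a) If $u_f=\tilde u_f$ in $\Omega$ for all small $f$, then $u\sim\tilde u$ in $\mathbb D$.*

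*(b) Assume $\mathcal W^G=0$. Suppose only that*

$$(A_f,\Phi_f,(1-N)\psi_f)=(\tilde A_f,\tilde\Phi_f,(1-N)\tilde\psi_f)\quad\text{in }\Omega$$

*for all small $f$ whose spinor component is charged. Then, after applying an element of $G^0$ to $\tilde u$, we have $A=\tilde A$ and $\Phi=\tilde\Phi$ in $\mathbb D$, and $\psi-\tilde\psi$ takes values in*

$$\mathcal S_0=\{\beta\in\mathcal S^G:\ Y(a)\beta=0\text{ for all }a\in\mathcal W\}.$$

In the Standard Model with right-handed neutrinos, $\mathcal W^G=0$ and $\mathcal S^G$ is the space of these neutrinos. Moreover, $\mathcal S_0=0$ exactly when the neutrino Yukawa matrix is injective. In that case (b) determines the right-handed neutrinos without driving or observing their channel.

When $M_0=0$, the conclusion of (b) is optimal. Indeed, adding to $\psi$ any $\mathcal S_0$-valued solution of $\alpha^\mu\partial_\mu\beta=0$ gives a new solution with the same partial data.

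### 1.4. Method

In Section 4 we recover the connection from a three-wave interaction. We use higher order linearisation, due to Kurylev, Lassas and Uhlmann [8], and the three-wave geometry and broken-ray argument of [1]. The interaction is tested against a fourth wave, as in [6]. A decoupled abelian part of the connection is treated by linear unique continuation, as in [2].

Two further steps remove the hypotheses.

1. We recover the connection of *every perturbed field* $u_f$, in a gauge independent of $f$. The current (1) is then known throughout $\mathbb D$ as a function of $f$. Differentiating it in $f$ gives all charged matter (Section 5).
2. Neutral matter is reached through the interaction of two *parallel* beams with an arbitrary advanced wave (Section 7). This uses a support theorem for a spinorial light ray transform (Section 6).

Apart from the standard theory of symmetric hyperbolic systems and Holmgren's theorem, the proofs are self-contained.

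## 2. Preliminaries

For $e\in\mathbb R^3$ write $\alpha_e=e_j\alpha^j$. For $\omega\in S^2$ let $P_\pm(\omega)=\frac12(1\pm\alpha_\omega)$, with ranges $\mathcal S_\pm(\omega)$. These orthogonal projections commute with $G$ and $I$. The operators $M(\Phi)$, $Y(a)$, and $\alpha_e$ for $e\perp\omega$, map $\mathcal S_\pm(\omega)$ to $\mathcal S_\mp(\omega)$. In particular $\dim\mathcal S_\pm(\omega)=\frac12\dim\mathcal S$, and

$$P_+\alpha^jP_+=\omega_jP_+,\qquad P_+M(\Phi)P_+=P_+Y(a)P_+=0. \tag{2}$$

For $\omega\ne\omega'$ the operator $\alpha_\omega-\alpha_{\omega'}$ is invertible. Hence

$$\mathcal S=\mathcal S_+(\omega)\oplus\mathcal S_+(\omega')=\mathcal S_-(\omega)\oplus\mathcal S_-(\omega'). \tag{3}$$

The same statements hold within the neutral and the charged subspaces.

**Lemma 3.** *Let $K$ be a constant real symmetric matrix. If $w$ is smooth, $\Box w=Kw$ in $\mathbb D^\circ$, and $w=0$ in $\Omega$, then $w=0$.*

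*Proof.* Diagonalise $K$. We use the following form of Holmgren's theorem [7, Theorem 8.6.8]. Let $X_1\subset X_2$ be open convex sets, and suppose that every characteristic hyperplane of a constant coefficient operator that meets $X_2$ also meets $X_1$. Then a solution of the homogeneous equation in $X_2$ that vanishes in $X_1$ is zero.

A null hyperplane $t-\omega\cdot x=s$ meets $\mathbb D^\circ$ only if $|s|<1$. It then contains $(s,0)\in\Omega$. ∎

**Lemma 4.** *Extend a temporal solution $u$ to a smooth, compactly supported temporal field on $\mathbb S=[-1,1]\times\mathbb R^3$.*

*(i) For small $f$ there is a smooth temporal field $u_f$ on $\mathbb S$ with $\mathcal R(u_f)=\mathcal R(u)+f$, and $u_f=u$ outside the causal future of $\operatorname{supp}f$. It is jointly smooth in $(y,f)$ when $f$ varies in a finite-dimensional space.*

*(ii) Two temporal $C^2$ fields on $\mathbb D^\circ$ that agree near $\partial^-\mathbb D$ and have the same image under $\mathcal R$ are equal.*

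*(iii) Let $L$ be the linearisation of $\mathcal R$ at $u_f$. For $f'\in C_c^\infty(\Omega;\mathcal Z)$, the equation $Lv=f'$ has a smooth retarded solution and a smooth advanced solution, supported in the causal future and the causal past of $\operatorname{supp}f'$ respectively. If $v\in C_c^\infty(\mathbb S;\mathcal Z)$ vanishes near $t=-1$ or near $t=1$, then $\|v\|_{H^s(\mathbb S)}\le C_s\|Lv\|_{H^s(\mathbb S)}$ for all $s\in\mathbb N$.*

*Proof.* Introduce the unknowns $E_j=\partial_tA_j$, $B_{jk}=-B_{kj}=F_{jk}$ and $\Pi_\mu=D_\mu\Phi$. The equation $\mathcal R(u)=r$ becomes

$$\begin{aligned}
&\partial_tA_j=E_j,\qquad \partial_tB_{jk}=D_jE_k-D_kE_j,\qquad \partial_tE_k=D_jB_{jk}+c(J^k-r_k),\\
&\partial_t\Phi=\Pi_0,\qquad \partial_t\Pi_j=D_j\Pi_0+E_j\Phi,\qquad \partial_t\Pi_0=D_j\Pi_j-\nabla_\Phi U-r_\Phi,\\
&\partial_t\psi=-\alpha^jD_j\psi-I(M(\Phi)\psi+r_\psi),
\end{aligned}$$

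where $J^k$ is written in terms of $\Pi_k$. Conversely, this system implies $\partial_t(B_{jk}-F_{jk})=0$ and $\partial_t(\Pi_j-D_j\Phi)=0$. The two formulations are therefore equivalent when these constraints hold initially, and so are their linearisations.

The system is semilinear and symmetric hyperbolic. It has a constant principal part, propagation speed at most one, and a polynomial nonlinearity. Assertions (ii) and (iii) follow from linear solvability and the energy estimates on slabs and backward cones [10, Chapter 2].

Such systems are well posed in $H^2(\mathbb R^3)$, higher regularity persists, existence on a given time interval is stable under small changes of the source, and solutions depend smoothly on parameters [10, Chapter 6]. This gives (i). ∎

Gauge invariance of $\mathcal L$ gives the Noether identity

$$\langle D_\nu\mathcal E^\nu,X\rangle+\langle\mathcal E_\Phi,X\Phi\rangle+\langle\mathcal E_\psi,X\psi\rangle=0.$$

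Thus $\partial_t\mathcal E^0(u_f)=0$ in $\mathbb D\setminus\operatorname{supp}f$. Since $\mathcal E^0(u_f)$ vanishes near $\partial^-\mathbb D$, we obtain

$$\mathcal E(u_f)=0\quad\text{in }\mathbb D\cap\{|x|\ge\varepsilon\}. \tag{4}$$

**Theorem 2(a) implies Theorem 1.** The set $\mathcal D_u$ depends only on the class of $u$, which gives one implication. Suppose now that $\mathcal D_u=\mathcal D_{\tilde u}$. By solving $\partial_tg=-A_0g$, $g|_{t=-1}=1$ for a smooth extension of $A$, we may assume that $u$ is temporal, and likewise $\tilde u$.

Put $\varepsilon=\varepsilon_0/2$ and let $f$ be small. By (4), $u_f|_\mho\in\mathcal D_u=\mathcal D_{\tilde u}$. So there are $u'\in C^3(\mathbb D)$ and $g\in G^0$ such that

- $u'=u_f$ in $\mho$;
- $\mathcal E(u')=0$ in $\mathbb D^\circ\setminus\Omega$;
- $u'\cdot g=\tilde u$ in a collar $\{y\in\mathbb D:t+1-|x|<r\}$.

In the collar, $\partial_tg=-A_0'g$. Redefine $g$ outside the collar by continuing the solution of this ODE. Then $g\in C^3(\mathbb D^\circ)$, and $u'\cdot g$ is temporal and $C^2$.

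In $\mho$ we have $A'_0=0$, so $g=\gamma(x)$ there, with $\gamma$ smooth on $|x|<\varepsilon_0$. It satisfies

$$\gamma(0)=1,\qquad \partial_j\gamma=\gamma\tilde A_j-A_j\gamma,$$

with the coefficients evaluated at $(|x|-1,x)$. Integrating along radii shows that $\gamma$ does not depend on $f$.

Choose a smooth $\gamma_1:\mathbb R^3\to G$ equal to $\gamma$ for $|x|\le\varepsilon$, and put $\check u=\tilde u\cdot\gamma_1^{-1}$. The temporal field $u'\cdot(g\gamma_1^{-1})$ equals $\check u$ near $\partial^-\mathbb D$, equals $u_f$ in $\Omega$, and solves $\mathcal R=f$ in $\mathbb D^\circ$. By Lemma 4(ii) it is $\check u_f$. Theorem 2(a) now gives $u\sim\check u\sim\tilde u$. ∎

## 3. Linearisation and beams

Until the end of Section 5, assume the hypothesis of either part of Theorem 2. In case (b), all sources are understood to have charged spinor component.

**Convention.** We work at an *arbitrary* small source $f$, and write $(A,\Phi,\psi)$ for $u_f$. A tilde marks the corresponding object for $\tilde u_f$, constructed with the same sources. All multilinear maps, including inner products, are extended complex multilinearly. The imaginary unit $i$ of this complexification is unrelated to $I$.

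Let $L$ and $Q$ be the first and second derivatives of $\mathcal R$ at $u_f$. For $\mathcal Z$-valued functions whose supports have compact intersection in $\mathbb D^\circ$, put

$$S_n(v_1,\dots,v_n)=\int\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\mathcal L\Big(u_f+\sum_l\epsilon_lv_l\Big)\Big|_{\epsilon=0}\,dy=\int\langle\mathcal R^{(n-1)}(v_1,\dots,v_{n-1}),v_n\rangle\,dy.$$

This form is symmetric.

Let $v_l$, $v_{lm}$, $v_{123}$ be the $\epsilon$-derivatives at $0$ of $u_{f+\epsilon_1f_1+\epsilon_2f_2+\epsilon_3f_3}$. They are retarded, with $Lv_l=f_l$ and $Lv_{lm}=-Q(v_l,v_m)$. Let $v_4$ be the advanced solution of $Lv_4=f_4$. Differentiating the equation and using the symmetry of $S_2$ gives

$$\int\langle v_1,f_4\rangle=\int\langle f_1,v_4\rangle,\qquad -\int\langle v_{12},f_4\rangle=S_3(v_1,v_2,v_4), \tag{5}$$

$$-\int\langle v_{123},f_4\rangle=S_4(v_1,v_2,v_3,v_4)+\sum_{\rm cyc}S_3(v_{12},v_3,v_4). \tag{6}$$

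The sum is over cyclic permutations of $1,2,3$. By hypothesis the left sides are the same for $u_f$ and $\tilde u_f$, and hence so are the right sides.

**Lemma 5 (beams).** *Let $\omega\in S^2$ and $\theta=(1,\omega)$. Let $(w^*,a^*,\beta^*)$ be a smooth $\mathcal Z$-valued function supported in a closed ball $\mathcal B\subset\Omega$, with $\omega\cdot w^*=0$ and $P_-(\omega)\beta^*=0$. Let $v$ be the retarded (advanced) solution of*

$$Lv=e^{i\tau(\omega\cdot x-t)}\,(2ci\tau w^*,\ 2i\tau a^*,\ I\beta^*).$$

*As $\tau\to\pm\infty$, it has an asymptotic expansion, valid with all derivatives,*

$$v\sim e^{i\tau(\omega\cdot x-t)}\sum_{n\ge0}(i\tau)^{-n}b^{(n)}.$$

*The $b^{(n)}$ are smooth and supported in the tube $\mathcal B+[0,\infty)\theta$ (respectively $\mathcal B-[0,\infty)\theta$). The principal amplitude $b^{(0)}=(w,a,\beta)$ satisfies $\omega\cdot w=0$, $P_-\beta=0$ and*

$$D_\theta w=w^*,\qquad D_\theta a=a^*,\qquad D_\theta\beta=\beta^*-P_+\big(\alpha^jw_j+IY(a)\big)\psi. \tag{7}$$

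*Proof.* For $v=(W,\Upsilon,\varphi)$ we have

$$\begin{aligned}
(Lv)_k&=c(D^\mu D_\mu W_k-D_kD_jW_j)+\ell\,\partial_k\Upsilon+\dots,\\
(Lv)_\Phi&=D^\mu D_\mu\Upsilon+(\partial_jW_j)\Phi+\dots,\\
(Lv)_\psi&=(I\alpha^\mu D_\mu-M(\Phi))\varphi+(I\alpha^jW_j-Y(\Upsilon))\psi.
\end{aligned}$$

Here $\langle\ell a,X\rangle=-\langle a,X\Phi\rangle$, and the dots contain no derivatives of $v$.

Insert the series, with $b^{(n)}=(w^{(n)},a^{(n)},\beta^{(n)})$ and $b^{(-1)}=0$. The highest powers of $\tau$ require $\omega\cdot w^{(0)}=0$ and $P_-\beta^{(0)}=0$. For $n\ge0$, the other powers prescribe the following three expressions in terms of $b^{(n-1)}$ and the source:

$$\begin{gathered}
2cD_\theta w^{(n)}_k-cD_k(\omega\cdot w^{(n)})+\omega_k\big(\ell a^{(n)}-cD_jw_j^{(n)}-c\,\omega\cdot w^{(n+1)}\big),\\
2D_\theta a^{(n)}+(\omega\cdot w^{(n)})\Phi,\\
-2IP_-\beta^{(n+1)}+(I\alpha^\mu D_\mu-M(\Phi))\beta^{(n)}+\big(I\alpha^jw^{(n)}_j-Y(a^{(n)})\big)\psi.
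\end{gathered}$$

Suppose that $b^{(n-1)}$, $\omega\cdot w^{(n)}$ and $P_-\beta^{(n)}$ are known. Take the part of the first equation orthogonal to $\omega$, the second equation, and $P_+$ of the third. By (2), these are successive ODEs along $\theta$ for the remaining components of $b^{(n)}$. We solve them with zero data in the past (future). The $\omega$-component of the first equation and $P_-$ of the third then determine $\omega\cdot w^{(n+1)}$ and $P_-\beta^{(n+1)}$.

For $n=0$ this gives (7). Lemma 4(iii) and Sobolev embedding estimate the remainders. ∎

We speak of a *gauge*, *scalar* or *spinor beam* when only $w^*$, only $a^*$ or only $\beta^*$ is nonzero. The corresponding component of the principal amplitude is its *driven component*. By (7), the driven component $b$ solves $D_\theta b=b^*$, and each of $w,a$ vanishes unless it is driven. Gauge and scalar beams may have $\beta\neq0$.

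For $y\in\mathbb D^\circ$, let $\Sigma_{\rm in}(y)$ be the set of $\omega$ such that $y-\sigma\theta\in\Omega$ for some $\sigma>0$. Define $\Sigma_{\rm out}(y)$ in the same way using $y+\sigma\theta$. Both sets are open. They are nonempty, since for $x\ne0$ they contain $x/|x|$ and $-x/|x|$ respectively, and for $x=0$ they equal $S^2$.

If $\omega\in\Sigma_{\rm in}(y)$, a suitable source gives the driven component of a retarded beam any value at $y$, subject only to $\omega\cdot w=0$ or $\beta\in\mathcal S_+(\omega)$. The same holds for advanced beams if $\omega\in\Sigma_{\rm out}(y)$. A charged value needs only a charged source.

Let $T_{y,q}\in G$ be parallel transport for $A$ along the segment from $q$ to $y$. For $q\in\Omega\cap(y+\mathbb R\theta)$ put

$$h(y,\omega)=\tilde T_{y,q}T_{y,q}^{-1}.$$

This does not depend on $q$, because $\Omega$ is convex and $A=\tilde A$ there. By Duhamel's formula, the driven components of two beams with the same source satisfy

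$$\tilde b(y)=h(y,\omega)\,b(y). \tag{8}$$

## 4. The connection

**Lemma 6.** *Let $y\in\mathbb D^\circ$, $\omega_1\in\Sigma_{\rm in}(y)$ and $\omega_4\in\Sigma_{\rm out}(y)$, with $\omega_1\ne\omega_4$. Then $\gamma=h(y,\omega_1)^{-1}h(y,\omega_4)$ acts trivially on $\mathfrak g$, $\mathcal W$ and $\mathcal S$.*

*Proof.* In any orthogonal representation of $G$,

$$X^2(\gamma-1)z=0\ \text{ for all }X\in\mathfrak g\quad\Longrightarrow\quad\gamma z=z. \tag{9}$$

Indeed, $X$ is skew, so $X(\gamma-1)z=0$. As $G$ is connected, $(\gamma-1)z$ is invariant. It is also orthogonal to every invariant vector, so it vanishes.

*Geometry.* Choose an orthonormal basis $e,e',e''$ of $\mathbb R^3$ such that $\omega_1,\omega_4$ are orthogonal to $e$ and different from $-e'$. Define the null covectors

$$\zeta(z)=\big(-(1+z^2),\ (1-z^2)e'+2ze''\big)=(1+z^2)(-1,\omega(z)).$$

Their Minkowski products are $\zeta(z)\cdot\zeta(z')=-2(z-z')^2$.

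Write $\omega_1=\omega(z_1)$ and $\omega_4=\omega(z_4)$. For small $\rho>0$ put $z_2=z_1+\rho$, $z_3=z_1-2\rho$, and

$$\omega_l=\omega(z_l),\qquad \xi_l=\frac{\zeta(z_l)}{\prod_{m\ne l}(z_l-z_m)}=\kappa_l(-1,\omega_l),\qquad h_l=h(y,\omega_l).$$

Here $\omega_2,\omega_3\in\Sigma_{\rm in}(y)$. We have $\xi_1+\xi_2+\xi_3+\xi_4=0$, because the third divided difference of a quadratic polynomial vanishes.

Put $s_{lm}=(\xi_l+\xi_m)^2=2\xi_l\cdot\xi_m$. Then

$$s_{12}=\frac{4}{(z_1-z_3)(z_2-z_3)(z_1-z_4)(z_2-z_4)},$$

and similarly for $s_{13}$ and $s_{23}$. These numbers are nonzero, and

$$s_{12}:s_{13}:s_{23}\longrightarrow1:2:-3\qquad(\rho\to0). \tag{10}$$

The numbers $\kappa_1,\kappa_2,\kappa_3$ have size $\rho^{-2}$, while $\kappa_4$ stays bounded. Since the four sum to zero, $\kappa_l+\kappa_m\ne0$ for $l<m\le3$ and small $\rho$.

Let $v_l$ be a beam with direction $\omega_l$ and frequency $\tau=\lambda\kappa_l$, retarded for $l\le3$ and advanced for $l=4$. We let $\lambda\to\infty$ with $\rho$ fixed. The beams $v_2,v_3$ are always gauge beams, and $v_1,v_4$ are of a common type. All gauge beams are polarised along $e$, that is, $w=e\otimes X_l$ for a $\mathfrak g$-valued function $X_l$.

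*The interaction terms.* Expand $\mathcal L(u_f+v)$ in $v=(W,\Upsilon,\varphi)$, and call $(W,\Upsilon)$ the bosonic part of $v$. The cubic terms containing a derivative of $v$ are

$$-c\langle\partial_jW_k,[W_j,W_k]\rangle-\langle\partial_j\Upsilon,W_j\Upsilon\rangle. \tag{11}$$

The cubic terms containing $\varphi$ are

$$\tfrac12\langle\varphi,(I\alpha^jW_j-Y(\Upsilon))\varphi\rangle. \tag{12}$$

The quartic terms are

$$-\tfrac c4\langle[W_j,W_k],[W_j,W_k]\rangle-\tfrac12\langle W_j\Upsilon,W_j\Upsilon\rangle-\tfrac1{24}V^{(4)}(\Phi)(\Upsilon,\Upsilon,\Upsilon,\Upsilon). \tag{13}$$

Accordingly, the terms with a derivative in the gauge component of $\frac12Q(v,v)$ are

$$c\big(\partial_j[W_j,W_k]+[W_j,\partial_jW_k-\partial_kW_j]\big)$$

and a term bilinear in $(\Upsilon,\partial_k\Upsilon)$. In the scalar component they are $\partial_j(W_j\Upsilon)+W_j\partial_j\Upsilon$. The spinor component has none.

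We suppress the oscillating factors and use that $e$ is orthogonal to each spatial part $\vec\xi_l$. For two gauge beams we get

$$Q(v_l,v_m)=ci\lambda\big((\vec\xi_l-\vec\xi_m)\otimes[X_l,X_m],\,0,\,0\big)+O(1). \tag{14}$$

If exactly one of the two is a gauge beam, then $Q(v_l,v_m)=O(1)$.

*The waves $v_{lm}$.* Let $\xi=\xi_l+\xi_m$ with $l<m\le3$, and write $\alpha(\xi)=\xi_\mu\alpha^\mu$. Conjugate $L$ by $e^{i\lambda\xi_\mu y^\mu}$. Divide its bosonic rows by $\lambda^2$ and its spinor row by $\lambda$. The result is a polynomial in $\lambda^{-1}$ whose coefficients are differential operators, with constant term

$$(w,a,\beta)\mapsto\big(c(-\xi^2w+\vec\xi\,(\vec\xi\cdot w)),\ -\xi^2a,\ iI\alpha(\xi)\beta\big).$$

Here $\xi^2$ is the Minkowski square. This map is invertible, since $\xi^2\ne0$ and $\xi_0\neq0$.

We can therefore solve $Lv_{lm}=-Q(v_l,v_m)$ by a series in $\lambda^{-1}$ supported in the intersection of the two tubes. By Lemma 4(iii), this series is the expansion of the retarded solution. Thus

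$$v_{lm}=\lambda^{-1}(w_{lm},0,\beta_{lm})+O(\lambda^{-2}).$$

Here $w_{lm}=0$ unless both beams are gauge beams. In that case

$$w_{lm}=is_{lm}^{-1}\big(\xi_l-\xi_m+r(\xi_l+\xi_m)\big)\otimes[X_l,X_m], \tag{15}$$

where $r$ is chosen so that the time component vanishes.

*Localisation.* In each case below, the leading coefficient in $\lambda$ of the right side of (6) is the integral of a multilinear function $\mathcal A$ of the four driven components.

Multiply the $l$-th source by a smooth $\chi_l\ge0$ that is constant along $(1,\omega_l)$ and equals $1$ at $y$. This multiplies the principal amplitude by $\chi_l$. As the supports of the $\chi_l$ shrink to the four lines through $y$, the normalised product $\prod\chi_l/\int\prod\chi_l$ tends to the Dirac mass at $y$. By (8), the value of $\mathcal A$ at $y$ is therefore unchanged when each $h_l$ is applied to the $l$-th argument.

*Case 1: $v_1,v_4$ are gauge beams.* The terms (13) contribute $O(\lambda^{-1})$. Write $S_3(v_{12},v_3,v_4)=\int\langle Q(v_3,v_4),v_{12}\rangle$. We have

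$$(\xi_1+\xi_2)\cdot(\xi_3-\xi_4)=0,\qquad (\xi_1-\xi_2)\cdot(\xi_3-\xi_4)=s_{13}-s_{23}.$$

So (14) and (15) give the coefficient of $\lambda^0$:

$$\mathcal A=-c\sum_{\rm cyc}\frac{s_{13}-s_{23}}{s_{12}}\langle[X_1,X_2],[X_3,X_4]\rangle .$$

Let $\rho\to0$ in the invariance identity for $\mathcal A$. The coefficients converge by (10), and $h_2,h_3\to h_1$. For $X_2=X_3=X$, the limiting form equals

$$-c(5+2)\langle[X_1,X],[X,X_4]\rangle=-7c\langle X_4,\operatorname{ad}_X^2X_1\rangle.$$

Hence $\langle(\operatorname{Ad}_\gamma-1)X_4,\operatorname{ad}_X^2X_1\rangle=0$ for all $X,X_1,X_4$. By (9), $\operatorname{Ad}_\gamma=1$.

For the other two cases, fix a small $\rho$ with $s_{12}\ne s_{13}$, and take $X_2(y)=X_3(y)=X$. Case 1, applied to the pairs $(\omega_l,\omega_4)$, shows that all the $\operatorname{Ad}_{h_l}$ are equal. Thus $\tilde X_2(y)=\tilde X_3(y)=\operatorname{Ad}_{h_1}X$, and $w_{23}(y)=0$ for both backgrounds.

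*Case 2: $v_1,v_4$ are scalar beams.* Among the cubic terms, only (11) can contribute at order $\lambda^0$. Its contribution vanishes at $y$, because $w_{12}=w_{13}=0$ and $w_{23}(y)=0$. By (13),

$$\mathcal A(y)=2\langle a_4,X^2a_1\rangle.$$

Invariance gives $\langle(\gamma-1)a_4,X^2a_1\rangle=0$. By (9), $\gamma=1$ on $\mathcal W$.

*Case 3: $v_1,v_4$ are charged spinor beams.* The bosonic parts of $v_1,v_4,v_{23}$ are $O(\lambda^{-1})$, and those of $v_{12},v_{13}$ are $O(\lambda^{-2})$. So all purely bosonic terms in (6) are $O(\lambda^{-2})$. By (12), the coefficient of $\lambda^{-1}$ has density

$$\mathcal A=\big\langle\beta_4,\ I\alpha_eX_3\beta_{12}+I\alpha_eX_2\beta_{13}+I\alpha^j(w_{23})_j\beta_1\big\rangle .$$

For $m=2,3$, the spinor component of $Q(v_1,v_m)$ is $I\alpha_eX_m\beta_1+O(\lambda^{-1})$. Hence

$$\beta_{1m}=i\alpha(\xi_1+\xi_m)^{-1}\alpha_eX_m\beta_1.$$

For non-null $\xi$ with $\vec\xi\perp e$, the Clifford relations give $\alpha_e\alpha(\xi)^{-1}\alpha_e=-\alpha(\xi)/\xi^2$. The symmetric operator $\alpha(\xi_l)=-2\kappa_lP_-(\omega_l)$ annihilates $\beta_l$ for $l=1,4$. Using also $\xi_1+\xi_3=-\xi_2-\xi_4$, we obtain

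$$\mathcal A(y)=2i\kappa_2\Big(\frac1{s_{12}}-\frac1{s_{13}}\Big)\langle\beta_4,IX^2P_-(\omega_2)\beta_1\rangle .$$

Invariance gives $\langle X^2(\gamma-1)\beta_4,IP_-(\omega_2)\beta_1\rangle=0$.

By (3), $P_+(\omega_4)P_-(\omega_2)$ is injective on $\mathcal S_+(\omega_1)$. It therefore maps the charged part of $\mathcal S_+(\omega_1)$ onto the charged part of $\mathcal S_+(\omega_4)$. Hence $X^2(\gamma-1)\beta_4=0$. By (9), $\gamma=1$ on $\mathcal S_+(\omega_4)$, since it fixes neutral vectors automatically. As $\gamma$ commutes with $\alpha_e$, it is the identity on $\mathcal S$. ∎

**Proposition 7.** *There is a time-independent $g\in G^0$, equal to $1$ on $\Omega$, such that $\tilde A_f\cdot g=A_f$ in $\mathbb D$ for all small $f$.*

*Proof.* First fix $f$. Let $\pi$ denote the representation on $\mathfrak g\oplus\mathcal W\oplus\mathcal S$, as well as its derivative. By Lemma 6, $H(y)=\pi(h(y,\omega))$ does not depend on $\omega\in\Sigma_{\rm in}(y)$.

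Locally we may keep $\omega$ fixed, so $H$ is smooth on $\mathbb D^\circ$. It equals $1$ on $\Omega$. By the definition of parallel transport, the identity

$$dH=H\pi(A)-\pi(\tilde A)H \tag{16}$$

holds on each vector $(1,\omega)$ with $\omega\in\Sigma_{\rm in}(y)$. These vectors span $\mathbb R^4$, so (16) holds.

Put $g_f(y)=\tilde T_{y,0}T_{y,0}^{-1}$, where $0\in\Omega$ is the origin. This map is smooth on $\mathbb D$ and equals $1$ on $\Omega$. Integrating (16) along segments from $0$ gives $\pi(g_f)=H$. Hence the one-form

$$\eta=\tilde A\cdot g_f-A$$

takes values in $\mathfrak k=\{X\in\mathfrak g:\pi(X)=0\}$. It vanishes on $\Omega$, and $y^\mu\eta_\mu=0$ by the definition of $g_f$.

The subalgebra $\mathfrak k$ is central. It is orthogonal to $[\mathfrak g,\mathfrak g]$ and to the currents (1). So the $\mathfrak k$-component of (4) gives $\partial^\mu(d\eta)_{\mu\nu}=0$ outside $\Omega$, and this holds trivially in $\Omega$. Thus $\Box\,d\eta=0$, and $d\eta=0$ by Lemma 3. A primitive of $\eta$ is constant on segments from $0$, so $\eta=0$.

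We have shown that $\tilde A_f\cdot g_f=A_f$. Both connections are temporal, so $\partial_tg_f=0$. On $\partial^-\mathbb D$, the coefficients of the equation $dg_f=g_fA_f-\tilde A_fg_f$ do not depend on $f$, and $g_f(p_-)=1$. Integrating along the generators of $\partial^-\mathbb D$ shows that $g_f$ is independent of $f$ there. By time independence, the same holds in all of $\mathbb D$. ∎

Replace $\tilde u$ by $\tilde u\cdot g$. By Lemma 4(ii), this replaces $\tilde u_f$ by $\tilde u_f\cdot g$ in $\mathbb D$, and so preserves the hypotheses. From now on

$$A_f=\tilde A_f\ \text{ in }\mathbb D\quad\text{for all small }f. \tag{17}$$

In particular $h=1$, so beams with the same source have the same driven component in $\mathbb D^\circ$.

## 5. Charged matter

Write $\hat\Phi=\Phi-\tilde\Phi$ and $\hat\psi=\psi-\tilde\psi$, still at an arbitrary small $f$.

**Lemma 8.** *The differences $\hat\Phi$ and $\hat\psi$ are neutral at every point of $\mathbb D$.*

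*Proof.* By (17) and the equations $\mathcal E^k=f_k$, we have $J^k(u_f)=J^k(\tilde u_f)$ for all small $f$. Differentiate in $f$. For retarded solutions $v=(W,\Upsilon,\varphi)$ and $\tilde v$ with the same source, the quantity

$$-\langle D_k\Upsilon+W_k\Phi,X\Phi\rangle-\langle D_k\Phi,X\Upsilon\rangle+\langle\psi,I\alpha^kX\varphi\rangle$$

equals its tilde counterpart throughout $\mathbb D$.

Fix $y\in\mathbb D^\circ$ and $\omega\in\Sigma_{\rm in}(y)$. For a scalar beam, the terms of order $\tau$ give $\omega_k\langle a,X\hat\Phi(y)\rangle=0$ for every $a\in\mathcal W$. Thus $X\hat\Phi(y)=0$.

For a spinor beam, contract the index $k$ with a unit vector $e\perp\omega$. Then $W$, $\Upsilon$ and $D_e\Upsilon$ are $O(\tau^{-1})$. The terms of order one give

$$\langle\hat\psi(y),I\alpha_eX\beta\rangle=0$$

for all charged $\beta\in\mathcal S_+(\omega)$. So the charged vector $X\hat\psi(y)$ is orthogonal to $\mathcal S_-(\omega)$. Using two values of $\omega$ and (3), we get $X\hat\psi(y)=0$. ∎

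Subtracting the matter equations now gives

$$\Box\hat\Phi=\nabla_\Phi U(\Phi,\psi)-\nabla_\Phi U(\tilde\Phi,\tilde\psi), \tag{18}$$

$$I\alpha^\mu\partial_\mu\hat\psi=M(\Phi)\psi-M(\tilde\Phi)\tilde\psi. \tag{19}$$

Call a polynomial $p$ on $\mathcal W\oplus\mathcal S$, possibly vector-valued, *determined* if $p(\Phi_f,\psi_f)=p(\tilde\Phi_f,\tilde\psi_f)$ in $\mathbb D$ for all small $f$.

**Lemma 9.** *Let $p$ be determined.*

*(i) The derivative $\partial_\beta p$ is determined for every $\beta\in\mathcal S$. In case (b) of Theorem 2, this is asserted for charged $\beta$ only.*

*(ii) If $p$ does not depend on $\psi$, then $\partial_ap$ is determined for every $a\in\mathcal W$.*

*Proof.* Differentiating in $f$ gives

$$dp(\Phi,\psi)(\Upsilon,\varphi)=dp(\tilde\Phi,\tilde\psi)(\tilde\Upsilon,\tilde\varphi)$$

for retarded solutions with the same source. Insert a spinor beam and take the leading term at $y$. This gives $\partial_\beta p(\Phi,\psi)=\partial_\beta p(\tilde\Phi,\tilde\psi)$ at $y$, for $\beta\in\mathcal S_+(\omega)$ and $\omega\in\Sigma_{\rm in}(y)$. Now (3) gives (i). For (ii), insert a scalar beam. ∎

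**Proof of Theorem 2(b).** Since $\mathcal W^G=0$, Lemma 8 gives $\hat\Phi=0$ for all small $f$. By (18), $\partial_aU$ is determined for all $a\in\mathcal W$. By Lemma 9(i), $\langle\beta,Y(a)\hat\psi\rangle=0$ for charged $\beta$.

For neutral $\beta$, the linear functional $a\mapsto\langle\beta,Y(a)\hat\psi(y)\rangle$ is $G$-invariant, because $\hat\psi(y)$ is neutral. It vanishes since $\mathcal W^G=0$. Hence $\hat\psi$ takes values in $\mathcal S_0$. Take $f=0$. ∎

## 6. A support theorem

Support theorems for the scalar light ray transform were proved by analytic microlocal methods in [11]. We need a spinorial version for half-rays. We prove it by differentiating moments, in the spirit of Strichartz's proof of the support theorem for the Radon transform [12]. Let $\mathcal C=\{t+1>|x|\}$.

**Lemma 10.** *Let $\Theta\in C^\infty(\mathcal C;\mathcal S)$ vanish where $|x|<\varepsilon$ and where $t+|x|\ge1$. Suppose that*

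$$P_+(\omega)\int_0^\infty\Theta(q+\sigma(1,\omega))\,d\sigma=0\qquad\text{for all }q\in\Omega,\ \omega\in S^2. \tag{20}$$

*Then $\Theta=0$. The same holds for scalar $\Theta$, with $P_+(\omega)$ omitted.*

*Proof.* Condition (20) holds for all $q\in\mathcal C\cap\{|x|<\varepsilon\}$. Indeed, if such a $q$ is not in $\Omega$, the half-ray lies in $\{t+|x|\ge1\}$.

Let $s_0\in[-1,1]$ be the least number such that $\Theta=0$ on $\{t-|x|>s_0\}$. Suppose that $s_0>-1$. Put $\rho=\min(\varepsilon,(s_0+1)/2)$ and

$$O=\{(s,z,\omega)\in\mathbb R\times\mathbb R^3\times S^2:\ |z|<\rho,\ s-z\cdot\omega>s_0\}.$$

This set is open, and its base points $(s,z)$ lie in $\mathcal C$. On $O$ define

$$m_n=\int_0^\infty\sigma^n\,\Theta(s+\sigma,z+\sigma\omega)\,d\sigma.$$

We show by induction that $P_+m_n=0$ on $O$. The case $n=0$ is (20).

Assume that $P_+m_n=0$. Differentiating in $\omega$ along a unit vector $e\perp\omega$ gives

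$$\tfrac12\alpha_em_n+\partial_e(P_+m_{n+1})=0,$$

where $\partial_e$ acts on $z$. Thus $\alpha_e\partial_e(P_+m_{n+1})=-\frac12m_n$ does not depend on $e$. If $e,e'$ is an orthonormal basis of $\omega^\perp$, then $P_+m_{n+1}$ is annihilated by $\alpha_e\partial_e-\alpha_{e'}\partial_{e'}$. It is therefore annihilated by the square of this operator, which is $\partial_e^2+\partial_{e'}^2$.

Write $z=r\omega+z^\perp$ with $z^\perp\perp\omega$. For fixed $s,r,\omega$, the variable $z^\perp$ ranges over a disc centred at $0$, and $P_+m_{n+1}$ is harmonic on this disc. If $|z^\perp|<s-r-s_0$, then $\Theta$ vanishes on the whole half-ray:

- where $r+\sigma<0$, we have $|x|\le|z|<\varepsilon$;
- where $r+\sigma\ge0$, we have $t-|x|\ge s-r-|z^\perp|>s_0$.

So the harmonic function vanishes near the centre of the disc, and hence on the disc. This completes the induction. In the scalar case the same differentiation gives $\partial_em_{n+1}=0$, with the same conclusion.

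On each half-ray, $\Theta$ has compact support. By the Weierstrass approximation theorem, $P_+(\omega)\Theta=0$ along every half-ray belonging to $O$.

Now let $(t,x)\in\mathcal C$ satisfy $\varepsilon\le|x|\le1$ and $t-|x|>s_0-\rho^2/8$. Put

$$\sigma=(|x|^2-\rho^2/4)^{1/2}\le|x|-\rho^2/8.$$

For every $\omega$ on the circle $x\cdot\omega=\sigma$, the vector $z=x-\sigma\omega$ is orthogonal to $\omega$ and has length $\rho/2$. Hence $(t-\sigma,z,\omega)\in O$, and $P_+(\omega)\Theta(t,x)=0$. By (3), $\Theta(t,x)=0$.

At points of $\mathcal C$ with $|x|<\varepsilon$ or $|x|>1$, the function $\Theta$ vanishes by hypothesis. So $\Theta=0$ on $\mathcal C\cap\{t-|x|>s_0-\rho^2/8\}$, contradicting the choice of $s_0$. ∎

## 7. Neutral matter

Assume now the hypothesis of Theorem 2(a), and put

$$\mathcal W_0=\{a\in\mathcal W^G:Y(a)=0\}.$$

**Lemma 11.** *Let $v=(W,\Upsilon,\varphi)$ and $\tilde v$ be advanced solutions with the same source. Then, in $\mathbb D$,*

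$$NY(a)(\varphi-\tilde\varphi)=0\qquad\text{for }a\in\mathcal W^G, \tag{21}$$

$$V'''(\Phi)(a,a',\Upsilon)-V'''(\tilde\Phi)(a,a',\tilde\Upsilon)=0\qquad\text{for }a,a'\in\mathcal W_0. \tag{22}$$

*Proof.* By linearity we may take the source to be real. The first identity in (5) shows that $v=\tilde v$ in $\Omega$. Let $\Theta$ be the left side of (21) or (22), extended by zero for $t\ge1$ and restricted to $\mathcal C$. It is smooth and has the vanishing properties required in Lemma 10. It remains to verify (20).

Fix $q\in\Omega$ and $\theta=(1,\omega)$. Let $\eta\ge0$ be a nonzero bump function supported in a small ball about $q$, and put

$$\chi(y)=\int_0^\infty\eta(y-\sigma\theta)\,d\sigma.$$

We use two retarded beams with the same direction $\omega$ and with frequencies $\lambda$ and $-\lambda$. Let $v_1$ be the scalar beam with $a^*=\eta a$. As $a$ is neutral, its principal amplitude is $b_1=(0,\chi a,\beta_1)$, with $\beta_1\in\mathcal S_+(\omega)$.

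- For (21), let $v_2$ be the spinor beam with $\beta^*=\eta\beta$, where $\beta\in\mathcal S^G\cap\mathcal S_+(\omega)$. Its principal amplitude is $b_2=(0,0,\chi\beta)$.
- For (22), let $v_2$ be the scalar beam with $a^*=\eta a'$. Since $Y(a)=Y(a')=0$, equation (7) gives $\beta_1=0$ and $b_2=(0,\chi a',0)$.

In both cases, the gauge components and the charged scalar components of $v_1$ and $v_2$ are $O(\lambda^{-1})$. So is the charged spinor component of $v_2$.

The cubic terms of $\mathcal L+U$ involve only gauge components and charged components. The bosonic ones contain at most one derivative, and the one involving spinors contains none. So these terms contribute $O(\lambda^{-1})$ to $S_3(v_1,v_2,v)$, where $v$ is fixed. The two phases cancel, and therefore

$$\lim_{\lambda\to\infty}S_3(v_1,v_2,v)=-\int U'''(\Phi,\psi)(b_1,b_2,v)\,dy.$$

In the first case the integrand is

$$\chi^2\langle\beta,Y(a)\varphi\rangle+\chi\langle\beta,Y(\Upsilon)\beta_1\rangle,$$

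and the last term vanishes by (2). In the second case it is $\chi^2V'''(\Phi)(a,a',\Upsilon)$. The second identity in (5) thus gives $\int\chi^2\langle\beta,\Theta\rangle\,dy=0$ and $\int\chi^2\Theta\,dy=0$, respectively.

Along each line parallel to $\theta$, the function $\chi$ is zero before the ball and constant after it, and $\Theta$ vanishes near $q$. Each of the last two integrals is therefore a positive multiple of an average of half-ray integrals with base points near $q$. Shrinking the ball gives (20); in the first case we also use that $\Theta$ takes values in $\mathcal S^G$. Lemma 10 completes the proof. ∎

**Proof of Theorem 2(a).** Steps 1 to 3 apply to every small $f$.

*Step 1: $Y(a)\hat\psi=0$ for all $a\in\mathcal W$.*

If $a$ is charged, then $\langle a,\hat\Phi\rangle=0$ by Lemma 8. So $\partial_aU$ is determined by (18), and Lemma 9(i) gives $Y(a)\hat\psi=0$.

Let $a$ be neutral. Then $Y(a)$ commutes with $G$, and hence with $N$ and $D_\theta$. Fix $y\in\mathbb D^\circ$ and $\omega\in\Sigma_{\rm out}(y)$. Take an advanced scalar beam with principal amplitude $(0,\chi a,\beta)$, where $\chi(y)=1$. Its counterpart has principal amplitude $(0,\chi a,\tilde\beta)$.

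By (21), $NY(a)(\beta-\tilde\beta)=0$ in $\mathbb D$. Apply $D_\theta$, and use (7), (17) and $N\hat\psi=\hat\psi$. At $y$ this gives

$$0=NY(a)P_+(\omega)IY(a)\hat\psi=\pm IP_-(\omega)Y(a)^2\hat\psi.$$

Two values of $\omega$ and (3) give $Y(a)^2\hat\psi(y)=0$. Since $Y(a)$ is symmetric, $Y(a)\hat\psi(y)=0$.

*Step 2: $\hat\Phi$ takes values in $\mathcal W_0$, and $\hat\psi=0$.*

Apply $Y(a)$ to (19). The left side becomes $\pm I(\partial_t-\alpha^j\partial_j)Y(a)\hat\psi$, which is zero by Step 1. So the polynomial $Y(a)M(\Phi)\psi$ is determined. By Lemma 9(i), $Y(a)Y(\hat\Phi)=0$ for all $a$. Taking $a=\hat\Phi(y)$ and using symmetry gives $Y(\hat\Phi(y))=0$. With Lemma 8, this shows that $\hat\Phi(y)\in\mathcal W_0$.

The right side of (19) is now

$$M_0\hat\psi+Y(\Phi)\hat\psi+Y(\hat\Phi)\tilde\psi=M_0\hat\psi.$$

Applying $\partial_t-\alpha^j\partial_j$ to (19) yields $\Box\hat\psi=\pm M_0^2\hat\psi$. Since $\hat\psi=0$ in $\Omega$, Lemma 3 gives $\hat\psi=0$. Equation (18) becomes

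$$\Box\hat\Phi=\nabla V(\Phi)-\nabla V(\tilde\Phi). \tag{23}$$

*Step 3: all derivatives of $V$ of order at least three are determined.*

If $b\perp\mathcal W_0$, then $\partial_bV$ is determined, by (23) and Step 2. By Lemma 9(ii), so are all its derivatives.

If $a,a'\in\mathcal W_0$, insert advanced scalar beams in (22) and take leading terms. This shows that $\partial_a\partial_{a'}\partial_{a''}V$ is determined for every $a''\in\mathcal W$.

Together these cover all third derivatives of $V$. Lemma 9(ii) gives the higher ones.

*Step 4: $\hat\Phi=0$.*

Take $f=0$. Fix $y_0\in\mathbb D^\circ$ and put $d=\hat\Phi(y_0)\in\mathcal W_0$. By Step 3, the polynomial $V'''$ has the same Taylor coefficients at $\Phi(y_0)$ and at $\tilde\Phi(y_0)$. It is therefore invariant under translation by $d$. Being a polynomial, it then satisfies $\partial_dV'''=0$.

It follows that $K=\partial_dV''$ is a constant symmetric operator on $\mathcal W$, and that

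$$V''(\Phi(y_0))-V''(\tilde\Phi(y_0))=K. \tag{24}$$

For $b\perp\mathcal W_0$, the polynomial $V''b$ is determined, as shown in Step 3. So $Kb=0$ by (24), and the range of $K$ lies in $\mathcal W_0$. Now (22) with $a=d$ gives

$$K\Upsilon=K\tilde\Upsilon\quad\text{in }\mathbb D$$

for all advanced solutions with the same source.

For $a\in\mathcal W_0$ we have $\langle a,\mathcal E_\Phi\rangle=\Box\langle a,\Phi\rangle-\partial_aV(\Phi)$. Hence

$$K(Lv)_\Phi=\Box K\Upsilon-KV''(\Phi)\Upsilon.$$

Comparing with the same identity for $\tilde v$, we get $KV''(\Phi)\Upsilon=KV''(\tilde\Phi)\tilde\Upsilon$ in $\mathbb D$. Insert advanced scalar beams and take leading terms at $y_0$. By (24) this gives $K^2=0$, so $K=0$.

Thus $V''(z)d=V''(0)d$ for all $z\in\mathcal W$. At $y_0$ we obtain

$$\nabla V(\Phi)-\nabla V(\tilde\Phi)=\int_0^1V''(\tilde\Phi+sd)\,d\;ds=V''(0)\hat\Phi.$$

Since $y_0$ was arbitrary, (23) reads $\Box\hat\Phi=V''(0)\hat\Phi$ in $\mathbb D^\circ$. As $\hat\Phi=0$ in $\Omega$, Lemma 3 gives $\hat\Phi=0$.

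Together with (17) and Step 2, this shows that $u=\tilde u$ in $\mathbb D$ after the gauge transformation of Proposition 7. This proves Theorem 2(a), and with it Theorem 1. ∎
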